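\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title[A short proof of decay for VPB]{A short proof of decay for the two-species Vlasov-Poisson-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Wang's theorems on the two-species Vlasov-Poisson-Boltzmann system near a Maxwellian in $\R^3$. Small perturbations exist globally, the difference of the two densities and the electric field decay exponentially, and the total density decays at the rates of the heat equation if it starts in a negative Sobolev space. One integration by parts in velocity replaces the macroscopic equations for the total density, and one convolution inequality replaces the case-by-case Gagliardo-Nirenberg interpolations. No weighted energy is used. As a result, the weighted hypotheses on the data are removed and the algebraic rates extend to the highest derivative.
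\end{abstract}
\maketitle

\section{Introduction}

A dilute gas of ions and electrons, interacting through collisions and through their own electric field, is governed by the two-species Vlasov-Poisson-Boltzmann system
\begin{equation}\label{VPB0}
\begin{split}
&\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm\nabla_x\Phi\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
&\Delta_x\Phi=\int_{\R^3}(F_+-F_-)\,dv,\qquad t\ge0,\quad x,v\in\R^3.
\end{split}
\end{equation}
For hard spheres the collision operator is
\[
Q(a,b)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,\{a(v')b(v_*')-a(v)b(v_*)\}\,d\omega\,dv_*,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Following \cite{W}, we write $F_++F_-=\mu+\sqrt\mu f$ and $F_+-F_-=\sqrt\mu g$. Then \eqref{VPB0} becomes
\begin{equation}\label{VPB}
\begin{split}
&\partial_tf+v\cdot\nabla_xf+\cL_1f=\fN_1:=\Gamma(f,f)+\fF g,\\
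&\partial_tg+v\cdot\nabla_xg-E\cdot v\sqrt\mu+\cL_2g=\fN_2:=\Gamma(g,f)+\fF f,\\
&E=\nabla_x\Phi,\qquad \Delta_x\Phi=d:=\int_{\R^3}g\sqrt\mu\,dv,
\end{split}
\end{equation}
with data $f_0,g_0$. Here
\begin{gather*}
\Gamma(a,b)=\mu^{-1/2}Q(\sqrt\mu a,\sqrt\mu b),\qquad \fF h=E\cdot\Big(\frac v2-\nabla_v\Big)h,\\
\cL_1h=-\Gamma(h,\sqrt\mu)-\Gamma(\sqrt\mu,h),\qquad \cL_2h=-\Gamma(h,\sqrt\mu).
\end{gather*}
The null space of $\cL_1$ is spanned by $\sqrt\mu$, $v\sqrt\mu$, $|v|^2\sqrt\mu$, and that of $\cL_2$ by $\sqrt\mu$. Let $\bP_1$ and $\bP_2$ be the orthogonal projections of $L^2_v$ onto these spaces. The collision invariants and an integration by parts give
\begin{equation}\label{orth}
\bP_1\Gamma(f,f)=0,\qquad \bP_2\Gamma(g,f)=\bP_2\fF f=0.
\end{equation}

\smallskip
\noindent{\bf Notation.} We set $u=[f,g]$, $\sigma u=[g,f]$ and $\Gamma(u,f)=[\Gamma(f,f),\Gamma(g,f)]$. Also $\cL u=[\cL_1f,\cL_2g]$, $\bP u=[\bP_1f,\bP_2g]$ and $u^\perp=[f^\perp,g^\perp]=u-\bP u$.

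The product and norm of $L^2_v$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$. Those of $L^2_{x,v}$ and $L^2_x$ are $(\cdot,\cdot)$ and $\norm\cdot$. Let $\nu(v)=\int|v-v_*|\mu(v_*)\,dv_*\sim1+|v|$. A subscript $\nu$ or $1/\nu$ means that $dv$ is replaced by $\nu\,dv$ or $\nu^{-1}dv$. With $\partial^\gamma_\beta=\partial_x^\gamma\partial_v^\beta$, we put
\[
\norm h_m^2=\sum_{|\gamma|+|\beta|\le m}\norm{\partial^\gamma_\beta h}^2,
\]
and define $\norm h_{m,\nu}$ and $\norm h_{m,1/\nu}$ in the same way. For the field, $\norm E_m$ is the norm of $H^m_x$.

The tensor of all $x$-derivatives of order $k$ is $\nabla^k$. We denote by $\Lambda$, $J$ and $\varrho$ both the following symbols and the Fourier multipliers in $x$ which they define:
\[
\Lambda=|\xi|,\qquad J=1+|\xi|^2,\qquad \varrho=\frac{|\xi|}{\sqrt{1+|\xi|^2}}\le\min\{1,|\xi|\}.
\]
Let $\cW$ be the space of functions $p(v)\sqrt\mu$ with $p$ a polynomial of degree at most $3$, and let $\Pi$ be the orthogonal projection of $L^2_v$ onto $\cW$. Since $\cW$ has finite dimension, velocity weights and velocity derivatives are bounded on it.

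We fix an integer $N\ge5$. The positive constants $c$, $C$ and those implied by $\lesssim$ and $\sim$ depend only on $N$, unless we say otherwise. The constant $C_0$ may also depend on the data and on the index $s$ below.

\smallskip
Global solutions near Maxwellians go back to Guo \cite{G02,G03} in a periodic box; see Strain \cite{St} for the two-species Vlasov-Maxwell-Boltzmann system in $\R^3$. Under $L^1_x$ hypotheses, algebraic decay rates were found by Duan and Strain \cite{DS} for one species and by Yang and Yu \cite{YY} for two. Wang \cite{W} discovered that $g$ and $E$ decay exponentially. He obtained the rates for $f$ by the negative Sobolev method of Guo and Wang \cite{GW}, which does not require the negative norm to be small. Li, Yang and Zhong \cite{LYZ} later proved exponential decay by a spectral analysis. Their nonlinear theorem assumes smallness in a weighted $H^N$ and in $L^2_vL^1_x$, and gives the sharp rates for derivatives of order $0$ and $1$. Tan, Xu and Zhao \cite{TXZ} have recently built on it to find the asymptotic profile.

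Our purpose is to prove the theorems of \cite{W} by a much shorter argument. As there, an instant energy functional is a functional $\cE_N\sim\cE$, where
\[
\cE=\norm u_N^2+\norm E_{N+1}^2,
\]
and the dissipation rate is
\[
\cD=\cD_N=\norm{u^\perp}_{N,\nu}^2+\sum_{1\le|\gamma|\le N}\norm{\partial^\gamma\bP_1f}^2+\sum_{|\gamma|\le N}\norm{\partial^\gamma\bP_2g}^2+\norm E_{N+1}^2.
\]
By a solution we mean a distributional solution for which $\cE$ is locally bounded and $\cD$ is locally integrable in time.

\begin{theorem}\label{thm1}
There are an instant energy functional $\cE_N$ and constants $\delta_0,\lambda>0$, depending only on $N$, with the following property. If $\cE_N(0)\le\delta_0$, then \eqref{VPB} has a unique global solution, and for all $t\ge0$,
\begin{gather}
\cE_N(t)+\int_0^t\cD_N(\tau)\,d\tau\le\cE_N(0),\label{energy}\\
\sum_{k=0}^{N-1}\norm{\nabla^kg(t)}^2+\norm{E(t)}_N^2\le C\cE_N(0)e^{-\lambda t}.\label{exp}
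\end{gather}
\end{theorem}

\begin{theorem}\label{thm2}
Suppose in addition that $f_0\in L^2_v\dot H^{-s}_x$ for some $s\in[0,3/2)$. Then for all $t\ge0$,
\begin{gather}
\norm{\Lambda^{-s}f(t)}\le C_0,\label{neg}\\
\cE_N(t)\le C_0(1+t)^{-s},\label{decayE}\\
\norm{\nabla^ku(t)}^2+\norm{\nabla^kE(t)}^2+\norm{\nabla^{k+1}E(t)}^2\le C_0(1+t)^{-(k+s)},\qquad 0\le k\le N,\label{decayk}\\
\norm{\nabla^ku^\perp(t)}^2\le C_0(1+t)^{-(k+1+s)},\qquad 0\le k\le N-1.\label{decaymicro}
\end{gather}
\end{theorem}

\begin{Remark}
These statements contain both main theorems of \cite{W}, where $N$ is taken sufficiently large. Theorem 1.1 there consists of global existence, uniqueness, \eqref{energy}, \eqref{neg}, \eqref{decayE}, and the rate $(1+t)^{-(1+s)}$ for the sum of \eqref{decayk} over $k\ge1$. Theorem 1.4 there assumes that $\nu$-weighted norms of the data are small. It gives \eqref{exp}, the rate $(1+t)^{-(\ell+s)}$ for derivatives of order at least $\ell$ when $2\le\ell\le N-1$, and \eqref{decaymicro} for $f^\perp$ when $k\le N-2$. We need no weighted hypothesis, and we gain the endpoints $k=N$ in \eqref{decayk} and $k=N-1$ in \eqref{decaymicro}. The threshold $\delta_0$ depends neither on $s$ nor on $\norm{\Lambda^{-s}f_0}$.
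\end{Remark}

The proof rests on three observations.

First, the dissipation of $\bP_1f$ comes from the identity
\begin{equation}\label{key}
2\operatorname{Re}\langle(v\cdot\xi)p,\ \xi\cdot\nabla_vp\rangle=\int_{\R^3}(v\cdot\xi)\,\xi\cdot\nabla_v|p|^2\,dv=-|\xi|^2|p|_2^2.
\end{equation}
It is needed only for $p$ in the null space of $\cL_1$, and there $\xi\cdot\nabla_v$ agrees with the finite-rank operator $\Pi(\xi\cdot\nabla_v)\Pi$. This operator is therefore a compensating function in the sense of Kawashima \cite{K}. The commutator behind \eqref{key} is the one used by Mouhot and Neumann \cite{MN} and Villani \cite{V}; we only truncate it. We divide by $1+|\xi|^2$, as in the Fourier functionals of \cite{DS}, so that each order of derivatives can be treated separately. This avoids the obstruction at top order described in \cite{SS}.

Second, the weighted factors in the collision term need not be small at each time. Up to the energy they are bounded by $\cD$, which is integrable by \eqref{energy}. Gronwall's inequality thus replaces the weighted energy estimates of \cite{W}. It also propagates the negative norm for all $s<3/2$ at once. For negative Besov norms, Gronwall's inequality is used in a similar way in \cite{XX}; see \cite{LSX} for the Boltzmann equation.

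Third, we prove \eqref{exp} before any algebraic rate, as Wang did for the Vlasov-Poisson-Landau system \cite{W2}. The force terms then become an exponentially small source, and all the rates \eqref{decayk} follow from one application of Schonbek's Fourier splitting \cite{Sch}.

Theorem \ref{thm1} is proved in Section \ref{sec2} and Theorem \ref{thm2} in Section \ref{sec3}. The Appendix proves the product estimates and local existence. Apart from Sobolev embeddings, we quote only the classical properties of $\cL_1$ and $\cL_2$ stated in Lemma \ref{linear}.

\section{Energy estimates and proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Basic energy estimates}
Let $u$ be a solution with $\cE\le1$. The energy identities below are justified in Section \ref{localsec}. The definitions and the Poisson equation give
\begin{equation}\label{basic}
\norm{\varrho u}_{N,\nu}^2+\norm g_{N,\nu}^2\lesssim\cD,\qquad \norm u_{N,\nu}^2\lesssim\cD+\norm f^2,\qquad \norm{\nabla^{k+1}E}=\norm{\nabla^kd}.
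\end{equation}
The force terms will be bounded by $\cR=\norm E_N\sqrt\cD\,(\sqrt\cE+\sqrt\cD)$. Since $\norm E_N^2\le\min\{\cE,\cD\}$,
\begin{equation}\label{R}
\norm E_N^2\,\cE\le\cR,\qquad \cR\lesssim\sqrt\cE\,\cD,\qquad \cR\lesssim\norm E_N(1+\cD).
\end{equation}
Let $j=\langle g,v\sqrt\mu\rangle=\langle g^\perp,v\sqrt\mu\rangle$. By \eqref{orth} we have $\partial_td+\nabla\cdot j=0$, and so
\begin{equation}\label{ampere}
\partial_tE=-\nabla\Delta^{-1}\nabla\cdot j.
\end{equation}

We begin by recovering the dissipation that $\cL$ does not provide.

\begin{lemma}\label{macro}
For $0\le k\le N$ there are functionals $G_f^k$ and $G_g^k$ such that $|G_f^k|\lesssim\norm{\nabla^kf}^2$, $|G_g^k|\lesssim\norm{\nabla^kg}^2+\norm{\nabla^kE}^2$, and
\begin{align}
\ddt G_f^k+\frac12\norm{\varrho\nabla^kf}^2&\le C\big(\norm{\nabla^kf^\perp}^2+\norm{\Pi\nabla^k\fN_1}^2\big),\label{Gf}\\
\ddt G_g^k+\frac12\norm{\nabla^kd}^2+\frac12\norm{\nabla^kE}^2&\le C\big(\norm{\nabla^kg^\perp}^2+\norm{\Pi\nabla^k\fN_2}^2\big).\label{Gg}
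\end{align}
\end{lemma}

\begin{proof}
The left sides of \eqref{VPB} commute with $\nabla^k$, so it suffices to take $k=0$.

Fix $\xi$, and let $h=\hat f(t,\xi,\cdot)$ and $h^\perp=h-\bP_1h$. Then $\partial_th+i(v\cdot\xi)h+\cL_1h=\hat\fN_1$. The operator $S=\Pi(\xi\cdot\nabla_v)\Pi$ is skew-adjoint, has range in $\cW$, and has norm at most $C|\xi|$. Hence $q=\langle h,-iSh\rangle$ is real, $|q|\lesssim|\xi||h|_2^2$, and
\[
\partial_tq=2\operatorname{Re}\langle(v\cdot\xi)h,Sh\rangle+2\operatorname{Re}\langle\hat\fN_1-\cL_1h^\perp,-iSh\rangle.
\]
Put $p=\bP_1h$. This is $\sqrt\mu$ times a polynomial of degree at most $2$, so $\xi\cdot\nabla_vp\in\cW$ and $Sp=\xi\cdot\nabla_vp$. We insert $h=p+h^\perp$ in the first term and use \eqref{key}. In all other terms we move $v\cdot\xi$ or $\cL_1$ onto the factor in $\cW$. This gives
\[
\partial_tq+|\xi|^2|h|_2^2\le C|\xi||h|_2\big\{(1+|\xi|)|h^\perp|_2+|\Pi\hat\fN_1|_2\big\}.
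\]
Apply Young's inequality, divide by $1+|\xi|^2$ and integrate in $\xi$. We obtain \eqref{Gf} with $G_f^0=\int(1+|\xi|^2)^{-1}q\,d\xi$.

For $g$ we take $G_g^0=-(E,j)$, which is one term of the functional used in \cite{W}. Testing the second equation of \eqref{VPB} with $v\sqrt\mu$ gives
\[
\partial_tj+\nabla d-E=-\nabla\cdot\langle g^\perp,v\otimes v\sqrt\mu\rangle-\langle g^\perp,\cL_2(v\sqrt\mu)\rangle+\langle\fN_2,v\sqrt\mu\rangle.
\]
Since $(E,\nabla d)=-\norm d^2$ and $\norm{\nabla E}=\norm d$, this and \eqref{ampere} yield
\[
\ddt G_g^0+\norm d^2+\norm E^2\le\norm j^2+C(\norm d+\norm E)\norm{g^\perp}+C\norm E\,\norm{\Pi\fN_2}.
\]
As $\norm j\le\norm{g^\perp}$, Young's inequality gives \eqref{Gg}.
\end{proof}

For a small constant $\kappa>0$ and $0\le k\le N$, define
\begin{align*}
H_f^k&=\norm{\nabla^kf}^2+\kappa G_f^k,& D_f^k&=\norm{\nabla^kf^\perp}_\nu^2+\norm{\varrho\nabla^kf}^2,\\
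H_g^k&=\norm{\nabla^kg}^2+\norm{\nabla^kE}^2+\kappa G_g^k,& D_g^k&=\norm{\nabla^kg}_\nu^2+\norm{\nabla^kE}^2,
\end{align*}
and put $H^k=H_f^k+H_g^k$ and $D^k=D_f^k+D_g^k$. For small $\kappa$ we have $H_f^k\sim\norm{\nabla^kf}^2$ and $H_g^k\sim\norm{\nabla^kg}^2+\norm{\nabla^kE}^2\lesssim D_g^k$.

\begin{lemma}\label{spatial}
For $\kappa$ small and fixed,
\begin{align}
\ddt H^k+cD^k&\le C\norm{\nabla^k\Gamma(u,f)}_{1/\nu}^2+C\cR,&&0\le k\le N,\label{level}\\
\ddt H_g^k+cD_g^k&\le C\norm{\nabla^k\fN_2}_{1/\nu}^2,&&0\le k\le N-1.\label{levelg}
\end{align}
\end{lemma}

\begin{proof}
As $E$ is a gradient, \eqref{ampere} gives $-(\nabla^kE\cdot v\sqrt\mu,\nabla^kg)=\frac12\ddt\norm{\nabla^kE}^2$. We take the energy identities for $\nabla^kf$ and $\nabla^kg$, use the coercivity \eqref{coercive}, and add $\kappa$ times \eqref{Gf} and \eqref{Gg}. For small $\kappa$,
\begin{align*}
\ddt H_f^k+cD_f^k&\le2(\nabla^k\fN_1,\nabla^kf)+C\norm{\Pi\nabla^k\fN_1}^2,\\
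\ddt H_g^k+cD_g^k&\le2(\nabla^k\fN_2,\nabla^kg)+C\norm{\Pi\nabla^k\fN_2}^2.
\end{align*}
The second line gives \eqref{levelg}, by Young's inequality and $\norm{\Pi h}\lesssim\norm h_{1/\nu}$.

For \eqref{level} we use the sum of the two lines, which also makes sense for $k=N$ by \eqref{chain}. By \eqref{orth} the collision term is paired only with $\nabla^ku^\perp$, so Young's inequality applies to it. In the force term, the contribution of the skew-adjoint operator $E\cdot\nabla_v\sigma$ vanishes. What remains pairs $f$ with $g$, and \eqref{F1} and \eqref{basic} give
\begin{equation}\label{forcepair}
|(\nabla^k\fF\sigma u,\nabla^ku)|\lesssim\norm E_N\norm f_{N,\nu}\norm g_{N,\nu}\lesssim\cR.
\end{equation}
Finally, $\norm{\Pi\nabla^k\fF\sigma u}^2\lesssim\norm E_N^2\cE\le\cR$ by \eqref{F2} and \eqref{R}.
\end{proof}

The next lemma controls the velocity derivatives. It will also give the faster decay of $u^\perp$. For $0\le m\le N$, set
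\[
A_m=\sum_{|\beta|=m,\ |\gamma|\le N-m}\norm{\partial^\gamma_\beta u^\perp}^2,\qquad B_m=\sum_{|\beta|=m,\ |\gamma|\le N-m}\norm{\partial^\gamma_\beta u^\perp}_\nu^2.
\]

\begin{lemma}\label{micro}
Let $|\gamma|\le N-1$, $|\gamma|+|\beta|\le N$ and $w=\partial^\gamma_\beta u^\perp$. Then
\[
\ddt\norm w^2+c\norm w_\nu^2\le C\Big(\norm{\partial^\gamma_\beta\Gamma(u,f)}_{1/\nu}^2+\norm{\nabla\partial^\gamma u}^2+\norm E_N^2+\cR+\sum_{0\le m<|\beta|}B_m\Big).
\]
\end{lemma}

\begin{proof}
Applying $\mathbf I-\bP$ to \eqref{VPB} and using \eqref{orth}, we get
\begin{gather*}
\partial_tu^\perp+v\cdot\nabla_xu^\perp+\cL u^\perp=\Gamma(u,f)+\fF\sigma u^\perp+Z,\\
Z=\bP(v\cdot\nabla_xu)-v\cdot\nabla_x\bP u+[0,E\cdot v\sqrt\mu]+\fF\sigma\bP u-\bP\fF\sigma u.
\end{gather*}
Every term of $Z$ has its components in $\cW$. Hence, by \eqref{F2} and $\cE\le1$,
\[
\norm{\partial^\gamma_\beta Z}\lesssim\norm{\partial^\gamma Z}\lesssim\norm{\nabla\partial^\gamma u}+\norm E_N.
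\]
Apply $\partial^\gamma_\beta$ to the equation and pair with $w$. The commutators of $\partial_\beta$ with $v\cdot\nabla_x$ and with $\cL$ involve fewer than $|\beta|$ velocity derivatives, so by \eqref{comm} their squared norms are $\lesssim\sum_{m<|\beta|}B_m$. By \eqref{coercive},
\[
(\cL w,w)\ge c\norm w_\nu^2-C\norm{\bP w}^2.
\]
Here $\bP w=0$ if $\beta=0$, and otherwise $\norm{\bP w}^2\lesssim B_0$ by integration by parts in $v$. As in \eqref{forcepair}, the term $\fF\sigma u^\perp$ contributes at most $C\norm E_N\norm{u^\perp}_{N,\nu}^2\lesssim\cR$. Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By \eqref{basic}, we have $\norm u_{N,\nu}^2\lesssim\cE+\cD$ and $\norm{\varrho u}_N^2\lesssim\min\{\cE,\cD\}$. So \eqref{G1} gives
\[
\norm{\Gamma(u,f)}_{N,1/\nu}^2\lesssim\cE\,\norm{\varrho u}_{N,\nu}^2+(\cE+\cD)\norm{\varrho u}_N^2\lesssim\cE\cD.
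\]
Put $D=\sum_{k=0}^ND^k$. Since $\norm{\nabla^{k+1}f}^2=\norm{\varrho\nabla^kf}^2+\norm{\varrho\nabla^{k+1}f}^2$, we have
\[
B_0+\sum_{k=1}^N\norm{\nabla^ku}^2+\norm E_{N+1}^2\lesssim D,\qquad \cD\sim D+\sum_{m=1}^NB_m.
\]
Lemmas \ref{spatial} and \ref{micro}, together with \eqref{R}, now read
\begin{align*}
\ddt\sum_{k=0}^NH^k+cD&\le C\sqrt\cE\,\cD,\\
\ddt A_m+cB_m&\le CD+C\sum_{1\le l<m}B_l+C\sqrt\cE\,\cD,\qquad1\le m\le N.
\end{align*}
Fix a small $\varepsilon>0$. Then $\widetilde\cE=\sum_{k=0}^NH^k+\sum_{m=1}^N\varepsilon^mA_m$ is equivalent to $\cE$, and for some $c_0>0$,
\[
\ddt\widetilde\cE+2c_0\cD\le C\sqrt\cE\,\cD.
\]
Define $\cE_N=\widetilde\cE/c_0$. As long as $\cE$ is small,
\begin{equation}\label{lyap}
\ddt\cE_N+\cD\le0.
\end{equation}
Since $\cE$ is continuous in time, Lemma \ref{local} and a continuity argument give a global solution satisfying \eqref{energy}, provided $\delta_0$ is small. This solution stays small, so the local uniqueness in Lemma \ref{local} applies at every time.

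To prove \eqref{exp}, let $H_g=\sum_{k=0}^{N-1}H_g^k$ and $D_g=\sum_{k=0}^{N-1}D_g^k$, so that $H_g\lesssim D_g$. The source $\fN_2$ is linear in $(g,E)$. By \eqref{G2}, by \eqref{F2} with $m=N-1$, and by \eqref{basic},
\[
\sum_{k=0}^{N-1}\norm{\nabla^k\fN_2}_{1/\nu}^2\lesssim\norm f_N^2D_g+\norm f_{N,\nu}^2H_g\lesssim\cE D_g+\cD H_g.
\]
We sum \eqref{levelg} over $k$ and absorb $\cE D_g$. For some $\lambda>0$,
\[
\ddt H_g+\lambda H_g\le C\cD H_g.
\]
Since $\int_0^\infty\cD\,dt\le\delta_0$, Gronwall's inequality gives $H_g(t)\lesssim H_g(0)e^{-\lambda t}$. This is \eqref{exp}, because $\norm{\nabla^NE}=\norm{\nabla^{N-1}d}$.\qed

\section{Negative Sobolev estimates and proof of Theorem \ref{thm2}}\label{sec3}

From now on $u$ is the solution of Theorem \ref{thm1}, and $f_0\in L^2_v\dot H^{-s}_x$.

\subsection{Negative Sobolev estimates}

\begin{lemma}\label{neglemma}
The bound \eqref{neg} holds.
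\end{lemma}

\begin{proof}
For $s=0$ this is part of \eqref{energy}, so let $0<s<3/2$. In this proof the constants may depend on $s$, and we use no smallness beyond $\cE\le1$. By \eqref{G3}, the splitting $f=\bP_1f+f^\perp$, and \eqref{basic},
\[
\norm{\Lambda^{-s}\Gamma(f,f)}_{1/\nu}\lesssim\norm f\,\norm{\Lambda^{3/2-s}f}+\sqrt\cD,\qquad
\norm{\Lambda^{-s}\fF g}_{1/\nu}\lesssim\min\{\cD,\sqrt\cD\}.
\]
Let $\chi$ be the bounded multiplier $|\xi|^{-s}\mathbf 1_{|\xi|>\varepsilon}$. The energy identity for $\chi f$, with \eqref{orth} and \eqref{coercive}, gives
\[
\ddt\norm{\chi f}^2+c\norm{\chi f^\perp}_\nu^2\le C\norm{\Lambda^{-s}\Gamma(f,f)}_{1/\nu}\norm{\chi f^\perp}_\nu+C\norm{\Lambda^{-s}\fF g}_{1/\nu}\big(\norm{\chi f^\perp}_\nu+\norm{\chi f}\big).
\]
Hence
\[
\ddt\norm{\chi f}^2\le C\norm f^2\norm{\Lambda^{3/2-s}f}^2+C\cD\,(1+\norm{\chi f}^2).
\]
We apply Gronwall's inequality and let $\varepsilon\to0$:
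\begin{equation}\label{negint}
\norm{\Lambda^{-s}f(t)}^2\le C_0+C_0\int_0^t\norm f^2\norm{\Lambda^{3/2-s}f}^2\,d\tau.
\end{equation}
The integrand is bounded, so the left side is locally bounded in $t$.

The exponents $0$ and $3/2-s$ lie symmetrically in the interval $[-s,3/2]$. H\"older's inequality in $\xi$, applied to each factor, therefore gives
\[
\norm f\,\norm{\Lambda^{3/2-s}f}\le\norm{\Lambda^{-s}f}\,\norm{\Lambda^{3/2}f}\lesssim\norm{\Lambda^{-s}f}\sqrt\cD.
\]
Insert this in \eqref{negint} and apply Gronwall's inequality again.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We have $\norm{\varrho\nabla^ku}_\nu\lesssim\norm{\nabla^ku^\perp}_\nu+\norm{\varrho\nabla^ku}$. So \eqref{G2} and \eqref{basic} give, for $0\le k\le N$,
\begin{equation}\label{tame}
\norm{\nabla^k\Gamma(u,f)}_{1/\nu}^2\lesssim\cE\norm{\nabla^ku^\perp}_\nu^2+(\cE+\cD)\norm{\varrho\nabla^ku}^2.
\end{equation}
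By \eqref{R} and \eqref{exp},
\begin{equation}\label{Rexp}
\norm E_N^2+\cR\lesssim e^{-\lambda t/2}(1+\cD).
\end{equation}

\smallskip
\noindent\emph{Proof of \eqref{decayk}.} The right side of \eqref{tame} is $\lesssim\cE D^k+\cD H^k$. We absorb the first term in \eqref{level}, which requires only that $\delta_0$ be small in terms of $N$. Thus
\begin{equation}\label{closed}
\ddt H^k+cD^k\le C\cD H^k+Ce^{-\lambda t/2}(1+\cD).
\end{equation}
Let $0<r\le1$ and $p=k+s+1$. We have $\varrho^2\ge r^2/2$ on $|\xi|\ge r$, and $|\xi|^{2k}\le r^{2(k+s)}|\xi|^{-2s}$ on $|\xi|<r$. Since also $H_g^k\lesssim D_g^k$, Lemma \ref{neglemma} gives
\[
r^2H^k\le CD^k+C_0r^{2p}.
\]
So for some $c_1>0$,
\[
\ddt H^k+c_1r^2H^k\le C\cD H^k+C_0r^{2p}+Ce^{-\lambda t/2}(1+\cD).
\]
Choose $r^2=M/(M+t)$ with $M=\max\{1,p/c_1\}$. Then $y=(M+t)^pH^k$ satisfies
\[
y'\le C\cD y+C_0(1+\cD).
\]
As $\cD$ is integrable, $y(t)\le C_0(1+t)$. Therefore $H^k(t)\le C_0(1+t)^{-(k+s)}$, and \eqref{decayk} follows from the last relation in \eqref{basic}.

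\smallskip
\noindent\emph{Proof of \eqref{decayE} and \eqref{decaymicro}.} For $p\ge0$ and a function $y\ge0$,
\begin{equation}\label{ode}
y'+cy\le C_0(1+\cD)(1+t)^{-p}\quad\Longrightarrow\quad y(t)\le C_0(1+t)^{-p}.
\end{equation}
This follows from Duhamel's formula, the integrability of $\cD$, and the bound $e^{-c(t-\tau)/2}(1+\tau)^{-p}\le C_0(1+t)^{-p}$ for $0\le\tau\le t$.

By \eqref{basic}, $\cE_N\lesssim\cD+\norm f^2$. So \eqref{lyap} and the case $k=0$ of \eqref{decayk} give
\[
\ddt\cE_N+c\cE_N\le C_0(1+t)^{-s},
\]
and \eqref{ode} yields \eqref{decayE}.

Finally, let $k\le N-1$. We use Lemma \ref{micro} with $\beta=0$, together with \eqref{tame}, \eqref{Rexp} and $\norm{\varrho\nabla^ku}\le\norm{\nabla^{k+1}u}$. After absorbing $\cE\norm{\nabla^ku^\perp}_\nu^2$, we get
\[
\ddt\norm{\nabla^ku^\perp}^2+c\norm{\nabla^ku^\perp}^2\le C(1+\cD)\big(\norm{\nabla^{k+1}u}^2+e^{-\lambda t/2}\big).
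\]
Now \eqref{decayk} at order $k+1$ and \eqref{ode} give \eqref{decaymicro}.\qed

\appendix
\section{Analytic tools}

\subsection{Collision operators}
The following facts are classical. For the coercivity see \cite[Lemma 1]{G03}, where $\cL_1$ and $\cL_2$ appear as the sum and difference parts of the two-species operator. For the Hilbert-Grad formula for the kernels see \cite[Chapter 3]{Gl}.

\begin{lemma}\label{linear}
For $i=1,2$, the operator $\cL_i$ is symmetric and
\begin{equation}\label{coercive}
\langle\cL_ih,h\rangle\ge c\,|h-\bP_ih|_\nu^2.
\end{equation}
Moreover $\cL_i=2\pi\nu-K_i$, where $K_ih(v)=\int k_i(v,z)h(v+z)\,dz$ and $k_i$ is a linear combination of
\[
|z|\exp\Big(-\frac{|z|^2}8-\frac{|v+z/2|^2}2\Big)\quad\text{and}\quad\frac1{|z|}\exp\Big(-\frac{|z|^2}8-\frac{((v+z/2)\cdot z)^2}{2|z|^2}\Big).
\]
\end{lemma}

Each $v$-derivative of $k_i$ is bounded by an integrable function of $z$, and the derivatives of $\nu$ of positive order are bounded. Hence $K=\operatorname{diag}(K_1,K_2)$ is bounded for each norm $\norm\cdot_m$, and
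\begin{equation}\label{comm}
|[\partial_\beta,\cL_i]h|_2\lesssim\sum_{|\beta'|<|\beta|}|\partial_{\beta'}h|_2.
\end{equation}

We also need a standard bound on $\Gamma$ (compare \cite{G02}), whose proof we include.

\begin{lemma}\label{gammav}
For functions $a,b$ of $v$,
\[
|\partial_\beta\Gamma(a,b)|_{1/\nu}\lesssim\sum_{\beta_1+\beta_2\le\beta}\big(|\partial_{\beta_1}a|_\nu|\partial_{\beta_2}b|_2+|\partial_{\beta_1}a|_2|\partial_{\beta_2}b|_\nu\big).
\]
\end{lemma}

\begin{proof}
For a Schwartz function $\phi$ put
\[
\Gamma_\phi(a,b)=\iint|(v-v_*)\cdot\omega|\,\phi(v_*)\{a(v')b(v_*')-a(v)b(v_*)\}\,d\omega\,dv_*,
\]
so that $\Gamma=\Gamma_{\sqrt\mu}$. When $v_*-v$ and $\omega$ are fixed, $v_*$, $v'$ and $v_*'$ are translates of $v$. Hence $\partial_\beta$ distributes over $\phi$, $a$ and $b$ by Leibniz's rule, and it suffices to bound $\Gamma_\phi$. By the Cauchy-Schwarz inequality,
\[
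|\Gamma_\phi(a,b)(v)|^2\le C_\phi\,\nu(v)\iint|v-v_*|\big\{|a(v')b(v_*')|^2+|a(v)b(v_*)|^2\big\}\,d\omega\,dv_*.
\]
Divide by $\nu(v)$ and integrate in $v$. The map $(v,v_*)\mapsto(v',v_*')$ preserves both Lebesgue measure and $|v-v_*|$, and $|v-v_*|\lesssim\nu(v)+\nu(v_*)$. The claim follows.
\end{proof}

\subsection{Product estimates}
Below, $(a\leftrightarrow b)$ stands for the preceding terms with $a$ and $b$ exchanged.

\begin{lemma}\label{products}
Let $4\le m\le N$, $0\le k\le N$ and $0<s<3/2$. For functions $a,b$ of $(x,v)$,
\begin{gather}
\norm{\Gamma(a,b)}_{m,1/\nu}\lesssim\norm a_m\norm{\varrho b}_{m,\nu}+\norm a_{m,\nu}\norm{\varrho b}_m+(a\leftrightarrow b),\label{G1}\\
\norm{\nabla^k\Gamma(a,b)}_{1/\nu}\lesssim\norm{Ja}\,\norm{\varrho\nabla^kb}_\nu+\norm{Ja}_\nu\norm{\varrho\nabla^kb}+(a\leftrightarrow b),\label{G2}\\
\begin{split}
\norm{\Lambda^{-s}\Gamma(a,a)}_{1/\nu}&\le C_s\norm a\,\norm{\Lambda^{3/2-s}a}_\nu,\\
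\norm{\Lambda^{-s}\fF a}_{1/\nu}&\le C_s\norm a_{1,\nu}\norm{\Lambda^{3/2-s}E}.
\end{split}\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
For scalar functions $A,B$ of $\xi$ we have, in the norm of $L^2_\xi$,
\begin{equation}\label{conv}
\norm{A*B}\lesssim\norm{JA}\,\norm{\varrho B},\qquad \norm{\Lambda^{-s}(A*B)}\le C_s\norm A\,\norm{\Lambda^{3/2-s}B}.
\end{equation}
To see this, let $A=\hat\phi$ and $B=\hat\psi$, and split $\psi=\psi_1+\psi_2$ into frequencies $|\xi|\le1$ and $|\xi|>1$. By Sobolev's inequality,
\[
\norm{\phi\psi}\le\norm\phi_{L^3}\norm{\psi_1}_{L^6}+\norm\phi_{L^\infty}\norm{\psi_2}\lesssim\norm{J\phi}\big(\norm{\nabla\psi_1}+\norm{\psi_2}\big),
\]
which is the first bound. For the second, let $1/p=1/2+s/3$. Use $\norm{\phi\psi}_{L^p}\le\norm\phi\,\norm\psi_{L^{3/s}}$ and the embeddings $L^p\subset\dot H^{-s}$ and $\dot H^{3/2-s}\subset L^{3/s}$.

Now take the Fourier transform in $x$ and apply Lemma \ref{gammav} under the convolution integral. Let $k=|\gamma|$. Since $|\xi|^k\lesssim|\eta|^k+|\xi-\eta|^k$, the $|\cdot|_{1/\nu}$ norm of the transform of $\partial^\gamma_\beta\Gamma(a,b)$ is bounded by a finite sum of terms
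\[
(\Lambda^kA)*B\quad\text{and}\quad A*(\Lambda^kB).
\]
Here $A$ and $B$ are the velocity norms of $\partial_{\beta_1}\hat a$ and $\partial_{\beta_2}\hat b$, with $\beta_1+\beta_2\le\beta$. Exactly one of the two norms has the weight $\nu$.

We apply the first bound in \eqref{conv}. For \eqref{G2} we put $J$ on the factor without $\Lambda^k$. For \eqref{G1} we put $J$ on the factor with fewer derivatives in total; it has at most $m/2\le m-2$ of them.

For \eqref{G3}, the $|\cdot|_{1/\nu}$ norms of the transforms of $\Gamma(a,a)$ and $\fF a$ are bounded by constant multiples of $|\hat a|_2*|\hat a|_\nu$ and $(|\hat a|_\nu+|\nabla_v\hat a|_2)*|\hat E|$. Apply the second bound in \eqref{conv}.
\end{proof}

\begin{lemma}\label{force}
Let $4\le m\le N$ and $|\gamma|+|\beta|\le m$. For any field $E$,
\begin{gather}
\norm{\partial^\gamma_\beta\fF h+E\cdot\nabla_v\partial^\gamma_\beta h}_{1/\nu}\lesssim\norm E_m\norm h_{m,\nu},\label{F1}\\
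\norm{\fF h}_{m,1/\nu}\lesssim\norm E_m\norm h_{m+1,\nu},\qquad \norm{\Pi\fF h}_m\lesssim\norm E_m\norm h_m.\label{F2}
\end{gather}
\end{lemma}

\begin{proof}
Expand \eqref{F1} by Leibniz's rule. Each term is a derivative of $E$ times a derivative of $h$, possibly with a factor $v$. Both orders are at most $m$ and their sum is at most $m+1$, so the smaller one is at most $m-2$. For fixed $v$, bound that factor by $H^2_x\subset L^\infty_x$. Then integrate in $v$, using $\nu^{-1/2}|v|\lesssim\nu^{1/2}$. This proves \eqref{F1}, and the first bound in \eqref{F2} follows at once. The second is proved in the same way, because $\Pi(v/2-\nabla_v)$ is bounded from $L^2_v$ to $\cW$.
\end{proof}

\subsection{Local solutions}\label{localsec}
We first justify the energy identities. Let $E$ be bounded and Lipschitz in $x$, uniformly on $[0,T]$. Suppose that $h=[h_1,h_2]$ satisfies
\[
\partial_th+v\cdot\nabla_xh+E\cdot\nabla_v\sigma h=R,\qquad\int_0^T\big(\norm h_\nu^2+\norm R_{1/\nu}^2\big)\,dt<\infty.
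\]
Then
\begin{equation}\label{chain}
h\in C([0,T];L^2)\quad\text{and}\quad\ddt\norm h^2=2(R,h).
\end{equation}
Indeed, $h_1\pm h_2$ solve scalar transport equations. Their flows preserve Lebesgue measure and change $\nu$ by at most a bounded factor, and along these flows \eqref{chain} is the chain rule in $t$.

By the preceding lemmas, \eqref{chain} applies to $\partial^\gamma_\beta u$ for every solution $u$ and all $|\gamma|+|\beta|\le N$. With \eqref{ampere}, it shows that $(u,E)$ is continuous in time with values in $H^N_{x,v}\times H^{N+1}_x$.

Local existence is taken as known in \cite{W}. For completeness we prove it by the usual iteration; compare \cite{G02,G03}.

\begin{lemma}\label{local}
There are $T,\delta>0$ such that \eqref{VPB} has a solution on $[0,T]$ whenever $\cE(0)\le\delta$. Any two solutions with these data coincide near $t=0$.
\end{lemma}

\begin{proof}
Let $T\le1$ and $m\in\{N-1,N\}$. For a given field with $\sup_t\norm E_N$ small, consider the linear problem
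\begin{equation}\label{linpb}
\partial_th+v\cdot\nabla_xh+2\pi\nu h-\fF\sigma h=R.
\end{equation}
By \eqref{F1} and \eqref{chain}, $\ddt\norm h_m^2+c\norm h_{m,\nu}^2\le C\norm h_m^2+C\norm R_{m,1/\nu}^2$. Hence
\begin{equation}\label{linest}
\sup_{t\le T}\norm h_m^2+\int_0^T\norm h_{m,\nu}^2\,dt\lesssim\norm{h(0)}_m^2+\int_0^T\norm R_{m,1/\nu}^2\,dt.
\end{equation}
If $E$ is smooth and $h(0)$, $R$ are smooth with compact support, then \eqref{linpb} is solved along the characteristics of $h_1\pm h_2$. Approximation and weak compactness give a solution satisfying \eqref{linest} whenever its right side is finite.

Start from $U^0=0$, and define $U^{n+1}=(u^{n+1},E^{n+1})$, with the prescribed initial values, by
\begin{align*}
&(\partial_t+v\cdot\nabla_x+2\pi\nu-\fF^n\sigma)u^{n+1}=Ku^n+[0,E^n\cdot v\sqrt\mu]+\Gamma(u^n,f^n),\\
&\partial_tE^{n+1}=-\nabla\Delta^{-1}\nabla\cdot j^n.
\end{align*}
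Here $\fF^n$ and $j^n$ are formed from $E^n$ and $g^n$. Put
\[
X_m(U)^2=\sup_{t\le T}\big(\norm u_m^2+\norm E_m^2\big)+\int_0^T\norm u_{m,\nu}^2\,dt.
\]
As long as $X_N(U^n)$ is small, \eqref{linest}, \eqref{G1} and \eqref{F2} give
\begin{align*}
X_N(U^{n+1})&\lesssim\sqrt{\cE(0)}+\sqrt T\,X_N(U^n)+X_N(U^n)^2,\\
X_{N-1}(U^{n+1}-U^n)&\lesssim\big(\sqrt T+X_N(U^n)+X_N(U^{n-1})\big)X_{N-1}(U^n-U^{n-1}).
\end{align*}
In the second line, \eqref{F2} is applied to the extra source $(\fF^n-\fF^{n-1})\sigma u^n$.

For small $T$ and $\delta$, the sequence is therefore bounded by $C\sqrt{\cE(0)}$ in $X_N$ and converges in $X_{N-1}$. The limit solves the first two equations of \eqref{VPB} and \eqref{ampere}. By \eqref{orth} it satisfies $\partial_td+\nabla\cdot j=0$, so the constraints $\nabla\times E=0$ and $\nabla\cdot E=d$ persist. In particular $E$ is bounded in $H^{N+1}$, and we have a solution.

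Any two solutions with the same small data have small $X_N$ on a short time interval, by continuity. The difference estimate above then shows that they coincide there.
\end{proof}

\end{document}
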